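\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\pts}{\mathcal P}
\newcommand{\planes}{\Pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1} }

\title{A short proof of the lower bound\\ for incidences with hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit construction of $m$ points and $n$ hyperplanes in $\RR^d$ that have
$\Omega\left(m^{(2d-2)/(2d-1)}n^{d/(2d-1)}+m+n\right)$ incidences and no $K_{2,d}$ in their incidence graph.
It works for all $m$, $n$, and $d\ge 2$, and it carries over to hyperspheres and to many other hypersurfaces.
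This gives a short proof of a theorem of Sheffer, and of its extension by Do and Sheffer, with no loss of an $\eps$ in the exponent.

The points form a box in the integer lattice, and the normals of the hyperplanes form the moment curve modulo a prime.
The proof uses only the Vandermonde determinant and Bertrand's postulate.
\end{abstract}

\section{Introduction}

Let $\pts$ be a finite set of points and let $\planes$ be a finite set of hypersurfaces in $\RR^d$.
The \emph{incidence graph} of $\pts\times\planes$ joins $x\in\pts$ to $H\in\planes$ whenever $x\in H$.
Its edges are called \emph{incidences}, and we write $I(\pts,\planes)$ for their number.
When $d\ge 3$ every point may lie on every hypersurface, so one usually forbids a complete bipartite subgraph.
We say that the incidence graph \emph{contains no $K_{2,t}$} if any two points of $\pts$ lie on fewer than $t$ common elements of $\planes$.
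Under this condition the following upper bound is known.

\begin{theorem} \label{th:Upper} {\bf (Fox, Pach, Sheffer, Suk, and Zahl \cite{FPSSZ})}
Suppose that a set $\pts$ of $m$ points and a set $\planes$ of $n$ varieties of degree at most $D$ in $\RR^d$ have no $K_{2,t}$ in their incidence graph.
Then for every $\eta>0$,
\[ I(\pts,\planes)=O_{d,D,t,\eta}\left(m^{(2d-2)/(2d-1)+\eta}\,n^{d/(2d-1)}+m+n\right). \]
\end{theorem}

Sheffer \cite{Sheffer} proved that these exponents are best possible for every $d\ge 4$.
For $n=\Theta\left(m^{(3-3\eps)/(d+1)}\right)$, he found configurations with no $K_{2,(d-1)/\eps}$ and with $\Omega\left(m^{(2d-2)/(2d-1)}n^{d/(2d-1)-\eps}\right)$ incidences.
His proof combines the additive energy of a paraboloid, estimates for lattice points on ellipsoids, and random sampling.
Do and Sheffer \cite{DS} later obtained the same bound for all $d\ge 2$ and $m=O(n^d)$, with no $K_{2,t}$ for a sufficiently large constant $t$.
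Theirs is the simplest earlier proof that we know of, and we compare it with ours below.
For $d=3$ see also \cite{AS,BK}.

In this paper we prove the following statement from scratch.

\begin{theorem} \label{th:Main}
For all positive integers $m$, $n$, and $d\ge 2$, there are a set $\pts$ of $m$ points and a set $\planes$ of $n$ hyperplanes in $\RR^d$ whose incidence graph contains no $K_{2,d}$ and which satisfy
\[ I(\pts,\planes)=\Omega_d\left(m^{(2d-2)/(2d-1)}\,n^{d/(2d-1)}+m+n\right). \]
The same holds with hyperspheres in place of hyperplanes, and with members of any nonempty linearly-closed family of graphs.
\end{theorem}

Here, as in \cite{Sheffer}, a \emph{graph} is a set of the form $\{x\in\RR^d: x_d=f(x_1,\ldots,x_{d-1})\}$ for an arbitrary function $f:\RR^{d-1}\to\RR$.
A family of graphs is \emph{linearly-closed} if, together with the graph of $f$, it contains the graph of $f+\ell$ for every affine function $\ell$.

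Theorem \ref{th:Main} contains the bound of Sheffer quoted above \cite[Theorem 1.3]{Sheffer}.
It also gives his more general form of that bound \cite[Theorem 1.4]{Sheffer}, which has an additional parameter $\delta$.

\begin{corollary} \label{co:Sheffer}
Let $d\ge 4$ and $0<\eps<1$, and put
\[ \nu=\frac{3-3\eps}{d+1}, \qquad \mu=\min\left\{\frac{1}{2d-1},\ \frac{\nu}{3\eps}\right\}. \]
Let $0<\delta\le 1+\nu-\mu$; this range includes every $0<\delta\le 1$.
Then for every $m$ there are a set $\pts$ of $m$ points and a set $\planes$ of $n=\lceil m^\nu\rceil$ hyperplanes in $\RR^d$ whose incidence graph contains no $K_{2,(d-1)/\eps}$ and which satisfy
\begin{equation} \label{eq:Sheffer}
I(\pts,\planes)=\Omega\left(m^{\delta}\,n^{(d+2-\delta(d+1))/3-\eps}\right).
\end{equation}
The same holds for hyperspheres and for any nonempty linearly-closed family of graphs.
\end{corollary}

\parag{Remarks.} (a) In \cite{Sheffer} no upper limits are placed on $\eps$ and $\delta$, but nothing is lost by the ones above.
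For $\eps>1$ the prescribed number of hyperplanes tends to zero.
For $\eps=1$ it is bounded, and \eqref{eq:Sheffer} reads $I(\pts,\planes)=\Omega(m^\delta)$, which is trivial for $\delta\le1$ and false otherwise.
For $\eps<1$ and $\delta>1+\nu-\mu$ the bound \eqref{eq:Sheffer} is false, as we show in Section \ref{ssec:Cor}.
The two values that are used in \cite{Sheffer}, namely $\delta=\frac{2d-2}{2d-1}$ and $\delta=\frac{d+2}{d+4}$, are both smaller than $1$.

\smallskip\noindent
(b) For $d\ge3$, one cannot replace $K_{2,d}$ with $K_{2,d-1}$ in Theorem \ref{th:Main}.
Without a $K_{2,d-1}$, any $d-1$ of the hyperplanes share at most one point of $\pts$.
Summing the inequality $j\le d-2+\binom{j}{d-1}$ over the degrees $j$ of the points then gives $I(\pts,\planes)\le (d-2)m+\binom{n}{d-1}$.
When $m=n^{d-1}$ this is $O_d(m)$, while the bound of the theorem has order $mn^{1/(2d-1)}$.
\medskip

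The closest earlier construction is that of Do and Sheffer \cite{DS}, which belongs to a line of work started by Brass and Knauer \cite{BK} (see also \cite{BCV,ST}).
One takes the points of a lattice \emph{cube}, and passes through each of them one hyperplane for every vector in a fixed set of normals.
The hard part is to find many short integer normals, few of which lie in any proper subspace.
Such sets are supplied by the theorems of B\'ar\'any, Harcos, Pach, and Tardos \cite{BHPT} and of Balko, Cibulka, and Valtr \cite{BCV}.
The former starts from the moment curve modulo a prime $p$, and uses the geometry of numbers to replace each of its vectors with a multiple whose coordinates are $O(p^{1-1/d})$ modulo $p$.
Inserting that theorem into the cube construction would also give Theorem \ref{th:Main}, so what we claim as new is the proof rather than the sharper statement.

Our observation is that no theorem on short normals is needed.
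The vectors of the moment curve can be used as they are, once the cube is replaced with a suitable \emph{box}.
One of their coordinates equals $1$ while the others have size up to $p$.
The point set can therefore be stretched by a factor of $p$ in that coordinate, which increases the number of hyperplanes needed by only a constant factor.
The ingredients themselves are classical.
The box is that of Elekes' planar construction \cite{Elekes}, which was used in higher dimensions by Apfelbaum and Sharir \cite{AS}.
The moment curve modulo a prime goes back to Erd\H os (see the appendix of \cite{Roth}).
The two maps that turn hyperplanes into other hypersurfaces are the ones used in \cite{Sheffer}, where the second is credited to Solymosi.

In Section \ref{sec:Curve} we define the hyperplanes, and in Section \ref{sec:Proof} we prove Theorem \ref{th:Main} and deduce Corollary \ref{co:Sheffer}.

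\section{Hyperplanes from the moment curve} \label{sec:Curve}

Fix a prime $p$. For $t\in\{0,\ldots,p-1\}$ and $b\in\ZZ$, define
\[ a_t=\left(t^{d-1}\bmod p,\ \ldots,\ t^2\bmod p,\ t,\ 1\right)\in\{0,\ldots,p-1\}^d,
\qquad H_{t,b}=\{x\in\RR^d:\ a_t\cdot x=b\}. \]
Since $a_t$ ends with $(t,1)$, different pairs $(t,b)$ give different hyperplanes, and each $H_{t,b}$ is the graph of an affine function.

\begin{lemma} \label{le:Vandermonde}
Any $d$ distinct hyperplanes of the form $H_{t,b}$ have at most one common point.
\end{lemma}
\begin{proof}
If two of them have the same $t$, then these two are disjoint.
Otherwise the normals are $a_{t_1},\ldots,a_{t_d}$, where $t_1,\ldots,t_d$ are distinct modulo $p$.
By Vandermonde's formula,
\[ \det(a_{t_1},\ldots,a_{t_d})\equiv\pm\prod_{i<j}(t_j-t_i)\not\equiv 0 \pmod p. \]
This determinant is thus a nonzero integer, so the hyperplanes meet in exactly one point.
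\end{proof}

\section{Proof of Theorem \ref{th:Main}} \label{sec:Proof}

\subsection{The construction}

In each configuration below, all of the hyperplanes have the form $H_{t,b}$ for a single prime $p$.
By Lemma \ref{le:Vandermonde} there is then no $K_{2,d}$, whatever the points are.
In particular, it suffices to use \emph{at most} $m$ points and \emph{at most} $n$ hyperplanes, since we can afterwards add arbitrary points and further hyperplanes $H_{0,b}$.

Put $L=(m^2/n)^{1/(2d-1)}$ and $Q=(n^d/m)^{1/(2d-1)}$, and let $T$ denote the main term of the bound. Then
\[ m=L^dQ, \qquad n=LQ^2, \qquad T=m^{(2d-2)/(2d-1)}n^{d/(2d-1)}=L^dQ^2. \]

We get $m$ incidences by placing $m$ points on $H_{0,0}$.
We get $n$ incidences from the origin and the hyperplanes $H_{0,0},\ldots,H_{n-1,0}$, with any prime $p\ge n$.
It remains to get $\Omega_d(T)$ incidences, since we may then take the best of the three configurations.
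If $Q<2d$ then $T=mQ<2dm$, and if $L<1$ then $T=nL^{d-1}<n$.
We may thus assume that $Q\ge 2d$ and $L\ge 1$.

Let $k=\lfloor L\rfloor$, and use Bertrand's postulate to choose a prime $p$ with $Q/(2d)\le p\le Q/d$. Take
\begin{align*}
\pts&=\{0,\ldots,k-1\}^{d-1}\times\{0,\ldots,kp-1\},\\
\planes&=\{H_{t,b}:\ 0\le t<p,\ \ 0\le b<dkp\}.
\end{align*}
Then $|\pts|=k^dp\le m$ and $|\planes|=dkp^2\le n$.
For $x\in\pts$ and $0\le t<p$, each of the $d$ terms of the scalar product $a_t\cdot x$ is an integer in $[0,kp)$.
Hence $x$ lies on the hyperplane $H_{t,\,a_t\cdot x}$ of $\planes$.
Every point is therefore on $p$ hyperplanes, and
\[ I(\pts,\planes)=k^dp^2\ge\left(\frac L2\right)^d\left(\frac{Q}{2d}\right)^2=\frac{T}{2^{d+2}d^2}. \]
This proves the theorem for hyperplanes.

\parag{Other hypersurfaces.}
Given a linearly-closed family that contains the graph of $f$, apply the bijection $x\mapsto(x_1,\ldots,x_{d-1},\,x_d+f(x_1,\ldots,x_{d-1}))$ of $\RR^d$.
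It preserves the incidence graph.
Each of our hyperplanes is the graph of an affine function $\ell$, and its image is the graph of $f+\ell$, which belongs to the family.

For hyperspheres, first translate the configuration so that the origin is not in $\pts$ and not on any hyperplane of $\planes$.
Each hyperplane then has an equation $u\cdot x=1$ for a unique $u\neq0$.
The inversion $x\mapsto y=x/|x|^2$ is a bijection of $\RR^d\setminus\{0\}$, and
\[ u\cdot x=1 \iff u\cdot y=|y|^2 \iff |y-u/2|=|u/2|. \]
So the inverted points and the $n$ distinct hyperspheres $|y-u/2|=|u/2|$ have the same incidence graph as $\pts\times\planes$. \qed

\subsection{Deducing Corollary \ref{co:Sheffer}} \label{ssec:Cor}

Apply Theorem \ref{th:Main} with $n=\lceil m^\nu\rceil$.
Any two points lie on at most $d-1$ common hypersurfaces, and $d-1<(d-1)/\eps$, so there is no $K_{2,(d-1)/\eps}$.%
\footnote{Rounding $(d-1)/\eps$ down would matter only for $\eps>(d-1)/d$.
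In that case $\nu<1/d$, so $T=O(m)$, and it suffices to put all of the points on one of $n$ parallel hyperplanes. That configuration contains no $K_{2,2}$.}
It remains to compare exponents.
From $n=\Theta(m^\nu)$ and $\nu(d+1)/3=1-\eps$ we get $T=\Theta\left(m^{1+\nu/3-\eps/(2d-1)}\right)$.
Since $n=O(m)$, it follows that
\[ T+m+n=\Theta\left(m^{1+\nu/3-\eps\mu}\right), \qquad\text{while}\qquad
m^{\delta}n^{(d+2-\delta(d+1))/3-\eps}=\Theta\left(m^{1+\nu/3-\eps(1+\nu-\delta)}\right). \]
The first exponent is at least the second exactly when $\delta\le 1+\nu-\mu$, which proves \eqref{eq:Sheffer}.
This range includes $0<\delta\le 1$ because $\mu\le\nu$.
Indeed, if $\eps\ge 1/3$ then $\nu/(3\eps)\le\nu$, and if $\eps<1/3$ then $\nu>2/(d+1)>1/(2d-1)$. \qed

\medskip
The same computation justifies the claim in Remark (a).
If $\delta>1+\nu-\mu$ and $n=\Theta(m^\nu)$, then the bound in \eqref{eq:Sheffer} exceeds $T+m+n$ by a positive power of $m$.
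By Theorem \ref{th:Upper} with a small enough $\eta$, it cannot be attained by configurations with no $K_{2,t}$ for any constant $t$.

\end{document}
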